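\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Graph homology $3$-spheres and homology cobordism]{A short proof that graph homology $3$-spheres do not generate the homology cobordism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mares, Nozaki and Taniguchi that graph homology $3$-spheres do not generate the homology cobordism group. It uses a surgery on the knot $6_2$ whose non-trivial $\SL(2,\CC)$-representations form a single Galois orbit, and it needs neither Chern--Simons values nor numerical computation.
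\end{abstract}
\maketitle

\section{Introduction}

The group $\Theta^3_\ZZ$ of oriented integral homology $3$-spheres modulo smooth homology cobordism is understood mainly through gauge theory and Floer theory. Furuta \cite{Fur90} and Fintushel--Stern \cite{FS90} found a subgroup $\ZZ^\infty$ in it, and Fr{\o}yshov \cite{Fro02} constructed a homomorphism $h\colon\Theta^3_\ZZ\to\ZZ$ from instanton homology. Later, Daemi \cite{Dae20} and Nozaki--Sato--Taniguchi \cite{NST24} obtained real-valued invariants from the Chern--Simons filtration.

One may ask which kinds of $3$-manifolds are needed to generate $\Theta^3_\ZZ$. Hyperbolic ones suffice, by Myers \cite{Mye83}, while Seifert fibered ones do not, by Hendricks--Hom--Stoffregen--Zemke \cite{HHSZ22}. The case of graph manifolds was posed in \cite[Question~1.16]{NST24} and recently settled by Mares, Nozaki and Taniguchi.

\begin{theorem}[{\cite[Theorem~1.1]{MNT26}}]\label{thm:main}
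The subgroup $\Theta^3_G$ generated by graph homology $3$-spheres is a proper subgroup of $\Theta^3_\ZZ$.
\end{theorem}

Their idea, which we keep, is to let instantons produce an $\SU(2)$-representation on a homology cobordism, and then to pass to a Galois conjugate of non-zero volume. They apply it to $S^3_{1/2}(5_2^*)$. The irreducible representations of that manifold fall into three Galois orbits, and the volume vanishes on two of them. They must therefore find out \emph{which} representation extends over the cobordism. This takes the invariant $r_0$, a refinement drawn from the proof of \cite[Theorem~3.7]{NST24}, a numerical evaluation of Chern--Simons invariants, and a numerical table of representations.

We remove that whole step by choosing a manifold with only one Galois orbit. Write $\|\cdot\|$ for the simplicial volume.

\begin{theorem}\label{thm:volume}
Let $K$ be the knot $6_2$, with the chirality that has signature $-2$, and let $Y=S^3_1(K)$. Every homology $3$-sphere $Z$ homology cobordant to $Y$ satisfies $\|Z\|\geq\|Y\|>0$.
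\end{theorem}

Theorem~\ref{thm:volume} has two ingredients. For a representation $\rho$ into $\SL(2,\CC)$ and a field automorphism $\sigma$ of $\CC$, let $\rho^\sigma$ be the representation obtained by applying $\sigma$ to all matrix entries. We call $\rho$ and $\rho'$ \emph{Galois conjugate} if some $\rho^\sigma$ is conjugate to $\rho'$ in $\SL(2,\CC)$. The first ingredient is a variant of \cite[Theorem~1.3]{MNT26} in which no representation is singled out.

\begin{theorem}\label{thm:criterion}
Let $M$ be a hyperbolic homology $3$-sphere with $h(M)\neq0$. Suppose that any two non-trivial representations $\pi_1(M)\to\SL(2,\CC)$ are Galois conjugate. Then $\|Z\|\geq\|M\|>0$ for every homology $3$-sphere $Z$ homology cobordant to $M$.
\end{theorem}

The second ingredient is the example.

\begin{theorem}\label{thm:computation}
The manifold $Y=S^3_1(K)$ satisfies the hypotheses of Theorem~\ref{thm:criterion}.
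\end{theorem}

The point of Theorem~\ref{thm:computation} is that a non-trivial representation of $\pi_1(Y)$ is determined by the trace of a meridian, and this trace is a root of a polynomial of degree $11$ which is irreducible modulo $2$. Both facts are checked by hand in Section~\ref{sec:computation}.

\begin{proof}[Proof of Theorems~\ref{thm:volume} and~\ref{thm:main}]
Theorems~\ref{thm:criterion} and~\ref{thm:computation} give Theorem~\ref{thm:volume}. Each class in $\Theta^3_G$ is represented by a connected sum $Z$ of graph manifolds. Simplicial volume vanishes on graph manifolds and is additive under connected sums of $3$-manifolds \cite{Gro82,Som81}, so $\|Z\|=0$. Hence $[Y]\notin\Theta^3_G$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:volume} is the counterpart for $Y$ of \cite[Theorem~1.2]{MNT26}; we make no claim about $S^3_{1/2}(5_2^*)$ itself. Since $11$ is prime, our example gives slightly more: $[Y]$ has infinite order in $\Theta^3_\ZZ/\Theta^3_G$ (Proposition~\ref{prop:order}).
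\end{remark}

All manifolds below are smooth and oriented, and the right-handed trefoil has signature $-2$. Theorem numbers in \cite{Dae20,DIST25,Fro04} refer to the arXiv versions.

\section{Preliminaries}

\subsection{Volumes of representations}

Let $M$ be a closed connected $3$-manifold and $\rho\colon\pi_1(M)\to\SL(2,\CC)$ a representation. Choose a smooth $\rho$-equivariant map from the universal cover of $M$ to $\HH^3$. The pull-back of the volume form descends to $M$, and its integral $\Vol(M,\rho)$ depends only on the conjugacy class of $\rho$. We use three standard facts, in which $v_3$ is the volume of a regular ideal tetrahedron.
\begin{enumerate}
\item[(V1)] If $W$ is a compact connected cobordism from $M$ to $M'$ and $\rho$ is defined on $\pi_1(W)$, then $\Vol(M,\rho)=\Vol(M',\rho)$. Indeed, the same construction gives a closed $3$-form on $W$, and Stokes' theorem applies.
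\item[(V2)] One always has $|\Vol(M,\rho)|\leq v_3\|M\|$ \cite[Section~5.1]{Rez96}.
\item[(V3)] If $M$ is hyperbolic and $\rho_0$ is a lift of its holonomy, then $\Vol(M,\rho_0)$ is the hyperbolic volume, which equals $v_3\|M\|$ \cite[Theorem~6.2]{Thu80}.
\end{enumerate}
For a homology sphere the lift $\rho_0$ exists because $H^2(M;\ZZ/2)=0$.

\subsection{Traces}

For $A,B\in\SL(2,\CC)$ we have $A^2=(\tr A)A-I$, and hence
\begin{equation}\label{eq:trace}
\tr AB=\tr A\,\tr B-\tr AB^{-1}.
\end{equation}
We also need the following classical facts; see \cite[Section~2]{Gol09}. The pair $(A,B)$ is reducible exactly when
\[
\tr[A,B]=(\tr A)^2+(\tr B)^2+(\tr AB)^2-\tr A\,\tr B\,\tr AB-2
\]
equals $2$. The triple $(\tr A,\tr B,\tr AB)$ determines the trace of every word in $A$ and $B$, and it determines an irreducible pair up to conjugacy. The transposes of $A$ and $B$ have the same triple, so a word $w$ has the same trace as the word $w^*$ obtained by writing its letters in reverse order.

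\section{Results from instanton Floer theory}

In this section we prove Theorem~\ref{thm:criterion}. The input from gauge theory is the following result of Daemi \cite{Dae20}, which extends work of Taubes \cite{Tau87}. We recall how it follows from the theorems stated in his introduction.

\begin{proposition}[Daemi]\label{prop:extend}
Let $W$ be a homology cobordism between homology $3$-spheres $M$ and $Z$, with $h(M)\neq0$. Then some representation $\pi_1(W)\to\SU(2)$ is non-trivial on $\pi_1(M)$.
\end{proposition}

\begin{proof}
After reversing all orientations if necessary, we have $h(M)>0$. Daemi's number $\Gamma_M(1)\in[0,\infty]$ is a homology cobordism invariant, and it is finite when $h(M)>0$ \cite[Theorems~1 and~4]{Dae20}. Since $b_1(W)=b^+(W)=0$, \cite[Theorem~3]{Dae20} gives a constant $\eta(W)\geq0$ with
\[
\Gamma_Z(1)\leq\Gamma_M(1)-\eta(W).
\]
By the same theorem, $\eta(W)>0$ unless some $\SU(2)$-representation of $\pi_1(W)$ is non-trivial on both ends. As $\Gamma_Z(1)=\Gamma_M(1)<\infty$, we must have $\eta(W)=0$.
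\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $W$ be a homology cobordism from $M$ to $Z$, and take $\rho\colon\pi_1(W)\to\SU(2)$ as in Proposition~\ref{prop:extend}. By hypothesis, there is an automorphism $\sigma$ of $\CC$ such that $\rho^\sigma$ restricts on $\pi_1(M)$ to a conjugate of $\rho_0$. Since $\rho^\sigma$ is defined on all of $\pi_1(W)$, the facts (V3), (V1) and (V2) give
\[
0<v_3\|M\|=\Vol(M,\rho^\sigma)=\Vol(Z,\rho^\sigma)\leq v_3\|Z\|.\qedhere
\]
\end{proof}

\section{Computations for a surgery on \texorpdfstring{$6_2$}{6\_2}}\label{sec:computation}

Here we prove Theorem~\ref{thm:computation}. We start from the standard description of two-bridge knots; see \cite{Ril72,BZH14}, and \cite{Shi76} for the signature. For coprime odd integers $m,n$ with $|n|<m$, put
\[
\varepsilon_i=(-1)^{\lfloor in/m\rfloor},\qquad d=\varepsilon_1+\dots+\varepsilon_{m-1},\qquad w=a^{\varepsilon_1}b^{\varepsilon_2}\cdots a^{\varepsilon_{m-2}}b^{\varepsilon_{m-1}}.
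\]
Normalize the two-bridge knots $K(m,n)$ so that $K(3,1)$ is the right-handed trefoil. Then $K(m,n)$ has signature $-d$ and group $\langle a,b\mid wa=bw\rangle$, with meridian $a$ and preferred longitude $\lambda=w^*wa^{-2d}$. Surgery with slope $+1$ adds the relation $\lambda a=1$. (As a check on signs, for $K(3,1)$ this gives the binary icosahedral group.)

Our knot is $K=K(11,-7)$, for which $d=2$. Thus
\begin{equation}\label{eq:group}
\pi_1(Y)=\langle a,b\mid wa=bw,\ w^*w=a^3\rangle,\qquad w=a^{-1}bab^{-1}aba^{-1}bab^{-1}.
\end{equation}

\begin{lemma}\label{lem:Y}
The homology sphere $Y$ is hyperbolic, and $h(Y)<0$.
\end{lemma}

\begin{proof}
By Brittenham--Wu \cite{BW01} and geometrization, a non-trivial surgery on a two-bridge knot other than a torus knot or a twist knot is hyperbolic, except for at most one slope, which is an even integer. This applies to $6_2$. Next, $+1$-surgery on an alternating knot of negative signature has $h<0$ by \cite[Corollary~1.2 and Theorem~1.5]{DIST25}; see also \cite[Section~9]{BS26}.
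\end{proof}

\begin{remark}
One can also get $h(Y)<0$ from an older inequality of Fr{\o}yshov \cite[Theorem~1]{Fro04}. Let $X$ be a compact $4$-manifold with $b^+=1$ bounded by a homology sphere, and let $\Sigma\subset X$ be a closed surface of genus $g$ and square $1$. Then $h(\partial X)+\lceil g/2\rceil\geq e(\Sigma^\perp)$, where the lattice invariant $e$ is at least $2$ on both even unimodular definite lattices of rank $16$ \cite[Theorem~1 and the proof of Proposition~1]{Fro04}.

In the Hirzebruch surface with zero section $S$ of square $4$, the curve $y^2=x^7$ closes up to a sphere in the class $2S$ whose only singularity is a cone on $T_{2,7}$. Blow up $14$ smooth points of this curve and delete a ball around the singularity. What is left of the curve is a disk bounded by the mirror of $T_{2,7}$. Now $K$ is the closure of the braid $s_1^3s_2^{-1}s_1s_2^{-1}$, and deleting one $s_2^{-1}$ and inserting $s_1^3$ gives a genus $2$ cobordism from $K$ to $T_{2,7}$. Attach the mirror of this cobordism to the disk, and cap off with a $(-1)$-framed $2$-handle. We obtain $X$ with $\partial X=-Y$, together with a genus $2$ surface in the class $2S-E_1-\dots-E_{15}$, where the $E_i$ come from the blow-ups and the handle. This class is characteristic of square $1$, so its orthogonal complement is even of rank $16$. Hence $h(-Y)+1\geq2$.
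\end{remark}

Define polynomials in $\ZZ[x]$ by
\[
V=x^2-x-1,\qquad U=(x^2-3)V-1,\qquad f=V^5+(U-V^2)(U^2+2V^3).
\]
The use of the word $v$ in the next proof is modelled on the treatment of double twist knots in \cite{HS04,MT14}.

\begin{proposition}\label{prop:traces}
Let $\rho\colon\pi_1(Y)\to\SL(2,\CC)$ be non-trivial. Then $x=\tr\rho(a)$ is a root of $f$, and it determines $\rho$ up to conjugacy.
\end{proposition}

\begin{proof}
A reducible representation has solvable image and $\pi_1(Y)$ is perfect, so $\rho$ is irreducible. We drop $\rho$ from the notation. Since $a$ and $b$ are conjugate, $\tr b=x$. Put $p=\tr ab-2$ and $q=\tr ab^{-1}-1$. Then
\[
x^2=p+q+3,\qquad \tr[a,b]=2+p(1-q),
\]
and so $q\neq1$. Let $c=ba^{-1}ba$ and $v=cb^{-1}a$, and put $z=\tr v$. By \eqref{eq:trace} and $b^3=(x^2-1)b-xI$,
\begin{align*}
\tr c&=\tr ba^{-1}\,\tr ba-\tr a^{-2}=(q+1)(p+2)-(x^2-2)=1+q+pq,\\
z&=\tr c\,\tr b^{-1}a-\tr b^3a^{-1}=(1+q+pq)(q+1)-(x^2-1)(q+1)+x^2=2+pq^2.
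\end{align*}

\emph{The relation $wa=bw$.} As words, $v^2=bwa$. The relation therefore gives $v^2=wa^2$ and $v^2=bv^2a^{-1}$, whence $\tr v^2=\tr v^2a^{-1}b$. Since $v^2=zv-I$ and $va^{-1}b=c$, this reads $z^2-2=z\tr c-(q+1)$, that is, $z(z-\tr c)=1-q$. But $z-\tr c=(1-q)(1-pq)$ and $q\neq1$, so
\begin{equation}\label{eq:riley}
z(1-pq)=1.
\end{equation}
In particular $z\neq0$. Also $pq\neq0$, since otherwise $z=2$ and \eqref{eq:riley} fails.

\emph{The relation $w^*w=a^3$.} The numbers $t_k=\tr wa^k$ satisfy $t_{k+1}=xt_k-t_{k-1}$. Reversing the word $wa^{-1}$ and using the relation, we find
\[
t_{-1}=\tr a^{-1}w^*=\tr a^2w^{-1}=t_{-2}.
\]
The recursion now gives $t_0=(x-1)t_{-1}$, $t_1=Vt_{-1}$ and $t_2=(xV-x+1)t_{-1}$. Hence
\begin{equation}\label{eq:surgery}
Vt_2=(xV-x+1)t_1.
\end{equation}
On the other hand, $wa^2=v^2=zv-I$, and $va^{-1}=ba^{-1}bab^{-1}$ is conjugate to $b$. With \eqref{eq:riley} this yields
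\[
t_1=x(z-1)=zpq\,x,\qquad t_2=z^2-2=z(z-2+2pq)=zpq\,(q+2).
\]
Cancelling $zpq$ in \eqref{eq:surgery} leaves $V(q+2)=x(xV-x+1)=(x^2-1)V-1$, that is, $Vq=U$. Since $p=x^2-3-q$, we also get $Vp=1$.

Thus $p=1/V$ and $q=U/V$. So $x$ determines the traces of $a$, $b$ and $ab$, and hence the conjugacy class of $\rho$. Finally, \eqref{eq:riley} multiplied by $V^5$ becomes $(2V^3+U^2)(V^2-U)=V^5$, which says that $f(x)=0$.
\end{proof}

\begin{lemma}\label{lem:irreducible}
The polynomial $f$ is irreducible over $\QQ$.
\end{lemma}

\begin{proof}
Expanding,
\[
f=x^{11}-4x^{10}-3x^9+27x^8-7x^7-72x^6+58x^5+38x^4-31x^3-12x^2+3x+1.
\]
It suffices to show that the reduction $\bar f=x^{11}+x^9+x^8+x^7+x^3+x+1$ is irreducible over $\FF_2$. If it is not, it has a factor of degree at most $5$, and hence a root $\xi\neq0$ in $\FF_8$, $\FF_{16}$ or $\FF_{32}$. The identity
\[
(x^{12}+x^{10}+x^9+x^4+x^2+x+1)\,\bar f=x^{23}+x^{16}+1
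\]
in $\FF_2[x]$ shows that $\xi^{23}+\xi^{16}+1=0$. We rule out the three cases.
\begin{itemize}
\item If $\xi^7=1$, then $\xi^{23}=\xi^{16}$, and the equation reads $1=0$.
\item If $\xi^{15}=1$, the square of the equation is $\xi+\xi^2+1=0$. Then $\xi^3=1$, which gives $\bar f(\xi)=1$.
\item If $\xi^{31}=1$, the fourth power of the equation is $\xi^{-1}+\xi^2+1=0$. Then $\xi^3+\xi+1=0$, so $\xi\in\FF_8$ and we are in the first case.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computation}]
By Lemma~\ref{lem:Y}, it remains to show that two non-trivial representations $\rho,\rho'$ of $\pi_1(Y)$ are Galois conjugate. The traces $x=\tr\rho(a)$ and $x'=\tr\rho'(a)$ are roots of the irreducible polynomial $f$. So there is an isomorphism $\QQ(x)\to\QQ(x')$ taking $x$ to $x'$, and it extends to an automorphism $\sigma$ of $\CC$. Then $\rho^\sigma$ is non-trivial and $\tr\rho^\sigma(a)=x'$. By Proposition~\ref{prop:traces}, $\rho^\sigma$ is conjugate to $\rho'$.
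\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with the strengthening mentioned in the introduction.

\begin{proposition}\label{prop:order}
The class $[Y]$ has infinite order in $\Theta^3_\ZZ/\Theta^3_G$.
\end{proposition}

\begin{proof}
The conjugacy classes of non-trivial representations of $\pi_1(Y)$ are the Galois conjugates of the holonomy lift $\rho_0$, one for each root of $f$. The Galois group of $f$ is transitive of prime degree $11$, so it contains an $11$-cycle. Extend this cycle to an automorphism $\sigma$ of $\CC$. The classes are then represented by $\rho_j=\rho_0^{\sigma^j}$ for $j\in\ZZ/11$. Put $\nu_j=\Vol(Y,\rho_j)$.

Suppose that $W$ is a homology cobordism from $\#^kY$ to $Z$, where $k\geq1$ and $\|Z\|=0$. Since $h(\#^kY)=kh(Y)\neq0$, Proposition~\ref{prop:extend} gives $\rho\colon\pi_1(W)\to\SU(2)$ which is non-trivial on some summand. Let $n_j$ be the number of summands on which $\rho$ is conjugate to $\rho_j$. Some $n_j$ is positive, while $n_0=0$ because the holonomy is not unitary. Volume is additive over the summands, as one sees by taking the equivariant map locally constant near the lifts of the summing spheres. So (V1) and (V2), applied to $\rho^{\sigma^l}$, give
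\[
\sum_j n_j\nu_{j+l}=0\qquad\text{for all }l\in\ZZ/11.
\]
The eigenvalues of this circulant system are the numbers $\sum_jn_j\zeta^j$ with $\zeta^{11}=1$. For $\zeta=1$ the sum is positive. For $\zeta\neq1$ it is non-zero, since $\zeta$ has minimal polynomial $1+T+\dots+T^{10}$ and the integers $n_j$ are not all equal. Hence every $\nu_j$ vanishes, contradicting $\nu_0>0$.
\end{proof}

\end{document}
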